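\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\Ss}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
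\newcommand{\Weyl}{\mathbf{A}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Qnt}{Q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}

\title[Symmetries of nilpotent Slodowy varieties]{Symmetries of nilpotent Slodowy varieties\\ and equivariant universality in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio and Topley proved that the Slodowy slice to a nilpotent element of $\lsp_{2n}$ with two even Jordan blocks is the universal $\Z_2$-equivariant Poisson deformation of its nilpotent part, and that the finite $W$-algebra is the universal equivariant quantization. For every non-regular nilpotent element of every simple Lie algebra we find all groups for which these statements hold. Such a group exists except for two odd blocks in type {\sf C} and for the orbit of dimension $8$ in type ${\sf G}_2$. The proof rests on a computation of all graded Poisson automorphisms of Slodowy slices and of their nilpotent parts.

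We then show that, when symmetry is imposed only in the formal neighbourhood of a subregular point, the slice and the finite $W$-algebra are universal for all non-regular orbits.
\end{abstract}

\maketitle

\section{Introduction}

The graded Poisson deformations of a conical symplectic singularity $X$ are governed by a single family, constructed by Namikawa \cite{Na}, and Losev \cite{Lo2} proved the corresponding theorem for filtered quantizations. In the language of \cite{ACET}, the functors $\PD_{\C[X]}$ and $\Qnt_{\C[X]}$ are representable. When $X$ comes from Lie theory it usually has a preferred deformation and a preferred quantization, and one would like to characterise these by universal properties.

Let $\g$ be a complex simple Lie algebra with simply connected group $G$ and adjoint quotient $\cc=\g/\!/G$. An $\lsl_2$-triple $(e,h,f)$ defines the Slodowy slice $\Ss_e=e+\g^f$. The zero fibre of $\Ss_e\to\cc$ is the nilpotent Slodowy variety $\Nc_e$, a conical symplectic singularity. It is deformed by $\Ss_e$ and quantized by the finite $W$-algebra $U(\g,e)$, viewed as an algebra over its centre $Z(\g)$. For regular $e$ the variety $\Nc_e$ is a point and has no non-trivial deformations, so we leave that case aside. Otherwise $\Ss_e$ and $U(\g,e)$ are universal precisely when $(\g,e)$ is absent from Table~\ref{t:exc}. This is due to Lehn--Namikawa--Sorger \cite{LNS} for the slice and to Ambrosio--Carnovale--Esposito--Topley \cite{ACET} for the $W$-algebra.

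\begin{table}[ht]
\caption{The non-regular orbits for which $\Ss_e\to\cc$ is not universal.}\label{t:exc}
\begin{tabular}{|c|c|c|c|}
\hline
$\g$ & ${\sf B}_n,{\sf C}_n,{\sf F}_4,{\sf G}_2$ & ${\sf C}_n$ & ${\sf G}_2$\\
\hline
orbit of $e$ & subregular & two Jordan blocks & dimension $8$\\
\hline
\end{tabular}
\end{table}

Universality can sometimes be restored by imposing symmetry. Write $\PAut(X)$ for the group of $\C^\times$-equivariant Poisson automorphisms of $X$. A subgroup $\Gamma$ defines subfunctors $\PD^\Gamma_{\C[X]}$ and $\Qnt^\Gamma_{\C[X]}$, made up of the deformations and quantizations to which all elements of $\Gamma$ lift. It was shown in \cite[Theorem~1.3]{ACET} that $\Ss_e$ and $U(\g,e)$ are universal for a group of order two when $e$ is subregular of type ${\sf B}_n$, ${\sf C}_{2n}$ or ${\sf F}_4$. The analogous statement was conjectured there for the remaining non-simply-laced types. Ambrosio and Topley \cite[Theorem~1.3]{AT} then treated all elements of $\lsp_{2n}$ with two even blocks. Their paper ends by asking whether, for two odd blocks, $\Nc_e$ has further symmetries which could play the same role. This suggests three questions:
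\begin{enumerate}
\item {\it for which triples $(\g,e,\Gamma)$ are $\Ss_e$ and $U(\g,e)$ equivariantly universal?}
\item {\it what is the group $\PAut(\Nc_e)$?}
\item {\it is there a universal property which holds for every non-regular orbit?}
\end{enumerate}
We answer all three.

\subsection{Equivariant universality and automorphism groups}
Let $\CA(e)\subseteq\Aut(\g)$ be the pointwise stabiliser of $(e,h,f)$, and let $C(e)$ be its subgroup of inner automorphisms. The group $C(e)$ acts faithfully on $\Nc_e$ (Lemma~\ref{L:faithful}), and we regard it as a subgroup of $\PAut(\Nc_e)$. Put $\ell=2$ in types {\sf B}, {\sf C}, {\sf F} and $\ell=3$ in type {\sf G}.

\begin{Theorem}\label{T:main}
Let $e\in\g$ be a non-regular nilpotent element and let $\Gamma$ be any subgroup of $\PAut(\Nc_e)$. The following are equivalent:
\begin{enumerate}
\item $\Ss_e\to\cc$ is a universal element of $\PD^\Gamma_{\C[\Nc_e]}$;
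\item $U(\g,e)$, over its centre, is a universal element of $\Qnt^\Gamma_{\C[\Nc_e]}$;
\item $\Gamma\subseteq C(e)$ and, if $(\g,e)$ occurs in Table~\ref{t:exc}, the image of $\Gamma$ in $C(e)/C(e)^\circ$ has order divisible by $\ell$.
\end{enumerate}
\end{Theorem}

This contains the equivariant theorems of \cite{ACET,AT} and the remaining case ${\sf G}_2$ of the conjecture of \cite{ACET}. It also shows that the involution used in \cite{AT} is induced by an element of $\Sp_{2n}$. Furthermore it gives the exact range in which a theorem of this kind is true.

\begin{Corollary}\label{C:main}
A group $\Gamma$ satisfying the conditions of Theorem~\ref{T:main} exists if and only if we are in neither of the following cases:
\begin{itemize}
\item[(i)] $\g=\lsp_{2n}$ with $n\ge3$ odd, and $e$ has Jordan type $(n,n)$;
\item[(ii)] $\g$ has type ${\sf G}_2$ and the orbit of $e$ has dimension $8$.
\end{itemize}
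In these two cases ungraded symmetries do not help. If a Poisson automorphism of the formal neighbourhood of $e$ in $\Nc_e$ lifts to the slice or to the $W$-algebra, in the sense of Section~\ref{ss:families}, then it lifts to every deformation and every quantization.
\end{Corollary}

To prove a statement about all $\Gamma$ we have to know every symmetry. For $(\g,e)$ in Table~\ref{t:exc} define $(\g_u,e_u)$ by Table~\ref{t:partners}, and otherwise put $(\g_u,e_u)=(\g,e)$. Then $\Nc_e\cong\Nc_{e_u}$, and $\Ss_{e_u}$ is the universal deformation of this variety (Section~\ref{ss:partners}).

\begin{table}[ht]
\caption{Universal partners and automorphism groups.}\label{t:partners}
\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$\g$ & $e$ & $\g_u$ & $e_u$ & $C(e)$ & $\PAut(\Nc_e)$\\
\hline
${\sf B}_n$, $n\ge2$ & subregular & ${\sf A}_{2n-1}$ & subregular & $\OO_2$ & $\OO_2$\\
${\sf C}_n$, $n\ge3$ & $(a,b)$, $a>b>0$ even & ${\sf D}_{n+1}$ & $(a+1,b+1)$ & $\Z_2$ & $\Z_2$; $S_3$ if $n=3$\\
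${\sf C}_n$, $n\ge4$ & $(n,n)$, $n$ even & ${\sf D}_{n+1}$ & $(n+1,n+1)$ & $\OO_2$ & $\OO_2$\\
${\sf C}_n$, $n\ge3$ & $(n,n)$, $n$ odd & ${\sf D}_{n+1}$ & $(n+1,n+1)$ & $\PGL_2$ & $\PGL_2$; $\PGL_2\times\Z_2$ if $n=3$\\
${\sf F}_4$ & subregular & ${\sf E}_6$ & subregular & $\Z_2$ & $\Z_2$\\
${\sf G}_2$ & subregular & ${\sf D}_4$ & subregular & $S_3$ & $S_3$\\
${\sf G}_2$ & dimension $8$ & ${\sf C}_3$ & $(4,1,1)$ & $\SL_2$ & $\SL_2$\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{T:aut}
For every non-regular nilpotent element $e\in\g$ we have
\[\PAut(\Ss_e)=\CA(e)\qquad\text{and}\qquad\PAut(\Nc_e)\cong\CA(e_u).\]
For the orbits in Table~\ref{t:exc} the second group is given in Table~\ref{t:partners}.
\end{Theorem}

For two odd blocks in $\lsp_{2n}$, every symmetry therefore comes from $\Aut(\lso_{2n+2})$, so the question of \cite{AT} has a negative answer. The additional symmetries for $n=3$ are due to triality.

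Although global symmetries are missing in cases (i) and (ii), local ones are present. Let $x\in\Nc_e$ be a subregular element of $\g$. The formal neighbourhood of $x$ in $\Nc_e$ is the product of a Kleinian singularity and a symplectic polydisc. The first factor carries Slodowy's finite group $F$, which is trivial in types {\sf ADE}, is $\Z_2$ in types {\sf BCF}, and is $S_3$ in type {\sf G}. Call a deformation or quantization of $\Nc_e$ {\it locally symmetric} if every element of $F$ lifts to its completion at $x$. Details are given in Section~\ref{ss:local}.

\begin{Theorem}\label{T:local}
Let $e\in\g$ be any non-regular nilpotent element.
\begin{enumerate}
\item A graded Poisson deformation of $\C[\Nc_e]$ over $B$ is locally symmetric if and only if it is isomorphic to the base change of $\C[\Ss_e]$ along a graded homomorphism $\C[\cc]\to B$.
\item A filtered quantization of $\C[\Nc_e]$ over $B$ is locally symmetric if and only if it is isomorphic to the base change of $U(\g,e)$ along a filtered homomorphism $Z(\g)\to B$.
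\end{enumerate}
In both cases the homomorphism is unique.
\end{Theorem}

\subsection{Structure of the paper}
Section~\ref{S:prelim} collects the deformation theory that we use. In Section~\ref{S:aut} we prove that a Poisson isomorphism of slices over $\cc$ has the form $x\mapsto\Ad(u(x))x$ for a morphism $u$ to $G$, and we deduce the first half of Theorem~\ref{T:aut}. Section~\ref{S:exc} completes the proof of that theorem and studies $\Nc_e$ near a subregular point. Theorem~\ref{T:main}, its corollary and Theorem~\ref{T:local} are proved in Section~\ref{S:main}.

\subsection{Connections with earlier work}
The isomorphisms $\Nc_e\cong\Nc_{e_u}$ are not new. The subregular ones go back to Slodowy \cite{Slo}. The others were found for analytic germs in \cite{LNS}. In type {\sf C} they were made algebraic by Henderson--Licata \cite{HL}, and graded Poisson in \cite[Theorem~1.1]{AT}. Automorphisms of deformations and quantizations of Kleinian singularities of types {\sf A} and {\sf D} are studied by Castellan \cite{Cas}. Equivariant quantizations are applied to presentations of $W$-algebras in \cite{LPTTW}.

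Three ideas are borrowed. The description of regular centralisers through the cameral cover is due to Donagi--Gaitsgory \cite{DG}. The use of periods to control automorphisms, and the comparison of global deformations with those of a transversal Kleinian singularity, come from Namikawa \cite{Na}. The local product decomposition of $W$-algebras is due to Losev \cite{Lo1}.

\section{Deformations and quantizations of conical symplectic singularities}\label{S:prelim}

\subsection{Conventions}
Everything is defined over $\C$. A {\it base} is a finitely generated commutative graded algebra $B=\bigoplus_{i\ge0}B_i$ with $B_0=\C$. Its maximal graded ideal is $B_+$. Poisson brackets on graded algebras have degree $-2$. If $\Gamma$ acts on $B$ then $B_\Gamma$ is the quotient by the ideal generated by all $b-\gamma b$. We identify $\g$ with $\g^*$ by the Killing form $\kappa$, and we put $r=\rk\g$.

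\subsection{The deformation and quantization functors}\label{ss:functors}
Let $X$ be a conical symplectic singularity and $A=\C[X]$. A {\it graded Poisson deformation} over $B$ is a graded Poisson $B$-algebra $\A$, free over $B$ and with $B$-bilinear bracket, together with a graded Poisson isomorphism $\iota\colon\A/B_+\A\to A$. A {\it filtered quantization} over $B$ is a filtered $B$-algebra $\Q$ whose commutator lowers degrees by two, together with an $\iota$ which makes $\gr\Q$ a graded Poisson deformation over $B$. Their isomorphism classes form the functors $\PD_A$ and $\Qnt_A$, with base change along graded and filtered homomorphisms respectively. Both functors are representable, and the classifying map of $\gr\Q$ is the associated graded of that of $\Q$; see \cite[Propositions~2.12 and 3.5]{Lo2}.

The group $\PAut(X)$ acts on both functors by composition with $\iota$. The class of $\A$, resp.\ $\Q$, is fixed by $\gamma$ exactly when $\gamma$ lifts to a $B$-linear graded Poisson, resp.\ filtered, automorphism. The fixed points of $\Gamma$ form the subfunctors $\PD_A^\Gamma$ and $\Qnt_A^\Gamma$. By Yoneda's lemma $\Gamma$ acts on the universal base $B_u$ of either functor, and the subfunctor is represented by $(B_u)_\Gamma$; compare \cite[\S2]{ACET}.

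\subsection{Families and their completions}\label{ss:families}
The Rees algebra of a filtered quantization is a graded algebra over the Rees algebra of its base, with $\deg\hbar=1$. We equip it with the bracket $\{a,b\}=\hbar^{-2}[a,b]$. By a {\it family} $\R$ we mean either such a Rees algebra or a graded Poisson deformation. In both cases $\R$ is free over a base $B$, we have $\R/B_+\R=A$, and every operator $\{a,-\}$ is a $B$-linear derivation of the product and of the bracket.

For $x\in X$ let $\R^{\wedge x}$ be the completion of $\R$ with respect to the preimage of the maximal ideal of $x$. A Poisson automorphism of $A^{\wedge x}$ is said to {\it lift} to $\R$ if it is the reduction of a $B$-linear automorphism of $\R^{\wedge x}$ preserving product and bracket. When $x$ is the vertex of $X$ we have $\R^{\wedge x}=\prod_i\R_i$.

\begin{Lemma}\label{L:inner}
Let $\A$ be a graded Poisson deformation of $A$ over $B$. Every $B$-linear Poisson derivation of $\A$ of degree $i$ equals $\{a,-\}$ for some $a\in\A_{i+2}$. Every $B$-linear Poisson derivation of $\prod_i\A_i$ is Hamiltonian.
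\end{Lemma}

\begin{proof}
All Poisson derivations of $A$ are Hamiltonian; see \cite[\S2.5]{Lo2} or \cite[Lemma~3.2]{Od}. Let $D$ be homogeneous with image in $B_{\ge k}\A$. Modulo $B_{>k}\A$ it equals $\sum_jb_jD_j$, where the $b_j$ form a basis of $B_k$ and the $D_j$ are homogeneous Poisson derivations of $A$. After subtracting a Hamiltonian derivation we may therefore increase $k$. When $k$ is large, $D$ kills a set of generators for degree reasons. A derivation of the completion is the convergent sum of its homogeneous components, which gives the last claim.
\end{proof}

\subsection{The Slodowy slice and the finite $W$-algebra}\label{ss:slice}
Let $\g=\bigoplus\g(i)$ be the eigenspace decomposition for $\ad h$, and let $\nu$ be the cocharacter of $G$ defined by $h$. The Kazhdan action is $t\cdot x=t^2\Ad(\nu(t))^{-1}x$. It gives degree $i+2$ to the coordinates on $\Ss_e$ dual to $\g^f(-i)$. The following facts are standard \cite{Slo,GG,Pr1,Pr2}.
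\begin{itemize}
\item[(S1)] The action map $G\times\Ss_e\to\g$ is smooth. The symplectic leaves of $\Ss_e$ are the components of its intersections with adjoint orbits, with the restricted Kirillov--Kostant forms.
\item[(S2)] The Poisson centre of $\C[\Ss_e]$ is $\C[\cc]$, the map $\Ss_e\to\cc$ is flat, and its scheme-theoretic zero fibre $\Nc_e$ is normal and irreducible.
\item[(S3)] $U(\g,e)$ is a filtered quantization over $Z(\g)$ with associated graded $\C[\Ss_e]$. The reductive group $\CA(e)$ acts on it by filtered automorphisms, compatibly with its actions on $Z(\g)$ and $\Ss_e$.
\item[(S4)] $\C[\Ss_e]_1=0$, and $\C[\Ss_e]_2$ consists of the functions $\kappa(z,-)$ with $z\in\g^f(0)=\Lie C(e)$. Their Hamiltonian vector fields are the linear vector fields given by the action of $\Lie C(e)$ on $\g^f$.
\end{itemize}

\begin{Theorem}[{\cite[Theorems~1.2 and 1.3]{LNS}, \cite[Theorems~3.5 and 3.6]{ACET}}]\label{T:LNS}
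If $e$ is non-regular and $(\g,e)$ is not in Table~\ref{t:exc}, then $\C[\Ss_e]$ and $U(\g,e)$ are universal elements of $\PD_{\C[\Nc_e]}$ and $\Qnt_{\C[\Nc_e]}$.
\end{Theorem}

\begin{Lemma}\label{L:faithful}
An element of $\CA(e)$ which acts trivially on both $\Nc_e$ and $\cc$ is the identity. In particular $\CA(e)$ acts faithfully on $\Ss_e$, and $C(e)$ acts faithfully on $\Nc_e$.
\end{Lemma}

\begin{proof}
These elements form a closed normal subgroup $K$, which is therefore reductive. Choose a graded $K$-stable complement to the ideal of $\Nc_e$ in $\C[\Ss_e]$. It is fixed pointwise by $K$ and it generates $\C[\Ss_e]$ over $\C[\cc]$. So $K$ fixes $e$ and every element of $\g^f$, and these generate $\g$.
\end{proof}

\section{Automorphisms of Slodowy slices}\label{S:aut}

In this section $\Ss=\Ss_e$. Primes denote the objects attached to a second triple $(e',h',f')$ in $\g$.

\subsection{The cameral cover}
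Fix a Borel subgroup $TN\subseteq G$ with Lie algebra $\bb=\h\oplus\mathfrak n$, and let $W$ be the Weyl group, so that $\cc=\h/W$. Put
\[\tS=\{(x,gTN)\in\Ss\times G/TN\mid \Ad(g)^{-1}x\in\bb\}.\]
This is a smooth variety. It maps to $\h$ by taking the $\h$-component of $\Ad(g)^{-1}x$. Slodowy showed that $\tS\to\h$ is a trivial $C^\infty$ fibre bundle, and $\tS$ is homotopy equivalent to the Springer fibre of $e$; see \cite[\S5]{LNS}. In particular $\tS$ is connected, and $H^2(\tS,\Z)$ is torsion free by \cite{DLP}.

Let $\Ss^\reg$ be the set of elements of $\Ss$ which are regular in $\g$, and let $Y$ be its preimage in $\tS$. By (S1), the usual facts about regular elements pass from $\g$ to $\Ss$. Thus $\Ss^\reg$ is the smooth locus of the map $\Ss\to\cc$, it contains a nilpotent element, and
\[Y=\Ss^\reg\times_\cc\h.\]
Moreover $\Ss\setminus\Ss^\reg$ has codimension at least three, and $\tS\setminus Y$ has codimension at least two. So $Y$ and $\tS$ have the same Picard group and the same second cohomology.

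Let $\E$ be the $T$-torsor on $Y$ pulled back from $G/N\to G/TN$. The first Chern classes of its associated line bundles define a linear map
\[\ch\colon\h\cong\h^*\longrightarrow H^2(Y,\C).\]
It is injective when $e$ is non-regular \cite[Proposition~5.3]{LNS}.

\begin{Lemma}\label{L:pic}
Invertible regular functions on $Y$ are constant. A line bundle on $Y$ whose first Chern class vanishes in $H^2(Y,\C)$ is trivial.
\end{Lemma}

\begin{proof}
The affine scheme $\bar Y=\Ss\times_\cc\h$ is finite and flat over $\Ss$, hence Cohen--Macaulay, and it is smooth outside codimension three. So it is normal and $\C[Y]=\C[\bar Y]$. This is a positively graded normal domain. Its units are therefore constant and its Picard group is trivial \cite[Corollary~10.4]{Fo}.

The map $\rho\colon\tS\to\bar Y$ is a resolution without exceptional divisors, and $\bar Y$ is a complete intersection. Hence $\tS$ has trivial canonical bundle, and $R^1\rho_*\mathcal O=0$ by Grauert--Riemenschneider vanishing. As $\bar Y$ is Stein we get $H^1(\tS^{\rm an},\mathcal O)=0$. Extend the given line bundle to a line bundle $L$ on $\tS$. Its integral Chern class vanishes, so $L^{\rm an}$ is trivial by the exponential sequence. Thus the coherent sheaf $\rho_*L$ is invertible, hence trivial, and it agrees with $L$ on $Y$.
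\end{proof}

\begin{Lemma}\label{L:period}
Let $b\in\GL(\h)$ normalise $W$, and let $\phi\colon\Ss\to\Ss'$ be a Poisson isomorphism covering the automorphism of $\cc$ induced by $b$. Then $\tilde\phi=(\phi,b)$ is an isomorphism $Y\to Y'$, and
\[\tilde\phi^*\ch'(b\lambda)=\ch(\lambda)\qquad\text{for all }\lambda\in\h.\]
\end{Lemma}

\begin{proof}
The map $\phi$ matches the smooth loci of the maps to $\cc$, which gives the first claim. For the second we may assume, by linearity, that $\lambda$ is regular. The fibre $Y_\lambda=\tS_\lambda$ is $\Ss\cap G\cdot\lambda$, and restriction $H^2(Y,\C)\to H^2(Y_\lambda,\C)$ is bijective because $\tS\to\h$ is a trivial bundle. Up to sign, the Kirillov--Kostant form on $G\cdot\lambda=G/T$ is the pairing of $\lambda$ with the curvature of the invariant connection on $G\to G/T$. By (S1), the class of the symplectic form of $Y_\lambda$ is therefore the restriction of $\ch(\lambda)$, multiplied by a universal non-zero constant. The same holds for $Y'_{b\lambda}$, and $\tilde\phi\colon Y_\lambda\to Y'_{b\lambda}$ is symplectic.
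\end{proof}

\subsection{Isomorphisms over the adjoint quotient}
Let $I\to\Ss^\reg$ be the smooth commutative group scheme whose fibre at $x$ is the centraliser $G^x$. For $y=(x,gTN)\in Y$ the group $G^x$ lies in $gTNg^{-1}$, so it acts on $\E_y$ through a homomorphism $\rho_y\colon G^x\to T$. We use the following theorem of Donagi--Gaitsgory \cite[Theorem~11.6]{DG}, in the form given in \cite[Propositions~2.4.2 and 2.4.7]{Ngo}. One has $\rho_{wy}=w\circ\rho_y$ for $w\in W$. For any $U\to\Ss^\reg$, the maps $\rho_y$ identify $I(U)$ with the group of those $W$-equivariant morphisms $t\colon U\times_\cc\h\to T$ such that $\alpha(t(y))\neq-1$ whenever $\alpha$ is a root and $s_\alpha y=y$.

The last condition is automatic here. If $s_\alpha$ fixes $t\in T$ then $\alpha^\vee(\alpha(t))=1$, and $\alpha^\vee$ is injective because $G$ is simply connected. Hence
\begin{equation}\label{e:DG}
I(U)=\operatorname{Mor}(U\times_\cc\h,T)^W.
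\end{equation}

\begin{Proposition}\label{P:gauge}
Let $\phi\colon\Ss\to\Ss'$ be a Poisson isomorphism over $\cc$. The set of morphisms $u\colon\Ss\to G$ such that $\phi(x)=\Ad(u(x))x$ for all $x\in\Ss$ is finite and non-empty.
\end{Proposition}

\begin{proof}
Put $P=\{(x,g)\in\Ss^\reg\times G\mid\Ad(g)x=\phi(x)\}$. The map $G\times\g^\reg\to\g^\reg\times_\cc\g^\reg$ is smooth and surjective, so $P$ is an $I$-torsor over $\Ss^\reg$ for the \'etale topology. Since $G$ is affine, every morphism $\Ss^\reg\to G$ extends to $\Ss$. The morphisms $u$ are therefore the sections of $P$.

Take $b=1$ in Lemma~\ref{L:period}. Let $P_T$ be the $T$-torsor on $Y$ whose fibre at $y$ consists of the $T$-equivariant maps $\E_y\to\E'_{\tilde\phi(y)}$. Suppose that $y$ lies over $x$ and that $g\in P_x$. Then $gy$ lies over $\phi(x)$ and has the same image in $\h$ as $y$, so $gy=\tilde\phi(y)$. Thus left multiplication by $g$ is a point of $(P_T)_y$. Every point of this fibre can be written as $g\cdot t$ with $g\in P_x$ and $t\in T$, subject to the relations $gz\cdot t=g\cdot\rho_y(z)t$ for $z\in G^x$. Consequently
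\[w(y,g\cdot t)=(wy,g\cdot w(t))\]
defines an action of $W$ on $P_T$. A section of $P$ over an \'etale $U\to\Ss^\reg$ gives a $W$-invariant section of $P_T$ over $U\times_\cc\h$. By \eqref{e:DG} this map of sheaves is bijective wherever $P$ is trivial, so it is an isomorphism.

The line bundles associated with $P_T$ have zero Chern class by Lemma~\ref{L:period}. By Lemma~\ref{L:pic}, $P_T$ is trivial and exactly one global section passes through each of its points. Choose a nilpotent $x_0\in\Ss^\reg$ and $g_0\in P_{x_0}$. The point $y_0=(x_0,0)\in Y$ is fixed by the whole of $W$. So a global section of $P_T$ is invariant if and only if its value $g_0\cdot t$ at $y_0$ is invariant, that is, if and only if $t$ lies in the finite group $T^W$.
\end{proof}

\begin{Theorem}\label{T:overc}
Every $\C^\times$-equivariant Poisson isomorphism $\phi\colon\Ss\to\Ss'$ over $\cc$ is the restriction of an inner automorphism of $\g$ which takes $(e,h,f)$ to $(e',h',f')$.
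\end{Theorem}

\begin{proof}
Choose $u$ as in Proposition~\ref{P:gauge}. By equivariance, $x\mapsto\nu'(t)u(t\cdot x)\nu(t)^{-1}$ has the same property for each $t\in\C^\times$. There are finitely many such maps and $\C^\times$ is connected, so all of them equal $u$. Evaluating at $e$ shows that $g=u(e)$ conjugates $\nu$ to $\nu'$. Also $\Ad(g)e=\phi(e)=e'$, since $e'$ is the only $\C^\times$-fixed point of $\Ss'$. So $g$ takes one triple to the other. Composing $\phi$ with $\Ad(g)^{-1}$, we may assume that $\Ss'=\Ss$ and $u(e)=1$. We must show that $\phi$ is the identity.

For $v\in\g^f=T_e\Ss$ we have
\[d_e\phi(v)-v=[d_eu(v),e]\in\g^f\cap[\g,e]=0.\]
So $\phi^*$ acts trivially on $\m/\m^2$, where $\m$ is the maximal ideal of $e$. It is therefore unipotent on each graded piece of $\C[\Ss]$. Its logarithm $D$ is a $\C[\cc]$-linear Poisson derivation of degree zero with $D\m\subseteq\m^2$. By Lemma~\ref{L:inner} and (S4), $D$ is a linear vector field. Hence $D=0$.
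\end{proof}

\subsection{The action on the adjoint quotient}

\begin{Theorem}\label{T:autS}
If $e$ is non-regular then $\PAut(\Ss)=\CA(e)$.
\end{Theorem}

\begin{proof}
In view of Lemma~\ref{L:faithful}, we must show that each $\phi\in\PAut(\Ss)$ comes from $\CA(e)$. By (S2), $\phi$ covers a graded automorphism $\beta$ of $\cc$.

{\it Step 1: $\beta$ preserves the discriminant.} Since $\phi$ preserves $\Ss\setminus\Ss^\reg$, it suffices to show that the image of this set is dense in the discriminant. For a simple root $\alpha$ let $\mathfrak r_\alpha$ be the solvable radical of the corresponding minimal parabolic subalgebra. The irreducible variety $G\cdot\mathfrak r_\alpha$ consists of non-regular elements, and its image in $\cc$ is that of $\ker\alpha$. It contains the closure of the subregular nilpotent orbit, and hence $e$. It therefore meets the open set $G\cdot\Ss$ in a dense subset. The images of the hyperplanes $\ker\alpha$ cover the discriminant, so the claim follows.

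{\it Step 2: $\beta$ is induced by some $b\in\GL(\h)$ normalising $W$.} This is classical (cf.\ \cite{Ly}), and we recall the argument. Let $\h^\circ\to\cc^\circ$ be the covering over the complement of the discriminant. The group $\pi_1(\h^\circ)$ is generated by meridians of the root hyperplanes. So its image in $\pi_1(\cc^\circ)$ is generated by the squares of all meridians of the discriminant, and is preserved by $\beta$. Thus $\beta$ lifts to a biholomorphic map $b$ of $\h^\circ$ normalising $W$. As $\h\to\cc$ is finite, $b$ and $b^{-1}$ are locally bounded on $\h$, and so they extend to $\h$. Finally $b$ commutes with the action of the connected group $\C^\times$, so it is linear.

{\it Step 3: $b$ preserves the root system.} Since $\ch$ is injective, $\Lambda=\ch^{-1}(H^2(Y,\Z))$ is a lattice of full rank in the rational span of the roots. Lemma~\ref{L:period} gives $b\Lambda=\Lambda$, so $b$ is rational and $\det b=\pm1$. Since $b$ normalises the irreducible group $W$, it multiplies $\kappa|_\h$ by a positive scalar, which must be $1$. Every reflection in $W$ is the reflection in a root, so $b$ sends each root to a rational multiple of a root. The ratio of two different root lengths is $2^{\pm1/2}$ or $3^{\pm1/2}$, which is irrational. The multiple is therefore $\pm1$.

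Now choose $\sigma\in\Aut(\g)$ which restricts to $b$ on $\h$. Then $\sigma^{-1}\circ\phi$ is an equivariant Poisson isomorphism over $\cc$ from $\Ss$ to the slice of the triple $\sigma^{-1}(e,h,f)$. By Theorem~\ref{T:overc}, $\phi$ is the restriction of an automorphism $\sigma\circ\Ad(g)$ which fixes $(e,h,f)$.
\end{proof}

\subsection{Ungraded automorphisms}

\begin{Proposition}\label{P:formal}
Let $R=\C[\Ss]$. Every $\C[\cc]$-linear Poisson automorphism $\phi$ of $\prod_kR_k$ has the form $g\circ\exp\{a,-\}$ with $g\in C(e)$ and $a\in\prod_{k\ge3}R_k$.
\end{Proposition}

\begin{proof}
Let $E$ be the Euler derivation and put $E'=\phi E\phi^{-1}$. Then $E'-E$ is a $\C[\cc]$-linear Poisson derivation. By Lemma~\ref{L:inner} and (S4), $E'$ is the sum of $E$, the action of some $z\in\Lie C(e)$, and terms of positive degree.

The eigenvalues of $E'$ on $\m/\m^2$ are the numbers $k+\mu$, where $\mu$ runs over the eigenvalues of $z$ on $(\m/\m^2)_k$. They coincide, with multiplicities, with those of $E$. So each $\mu$ is an integer and $\sum(k+\mu)^2=\sum k^2$. The trace of $z$ on each $\g^f(-i)$ is zero, because $z$ preserves the non-degenerate form $\kappa(v,(\ad e)^iw)$. It follows that $\sum\mu^2=0$. Hence $z$ acts nilpotently on every $R_k$.

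If $0\neq p\in R_k$ then $E'\phi(p)=k\phi(p)$. The lowest component of $\phi(p)$, of degree $j$ say, is then an eigenvector of $j+z$ with eigenvalue $k$, and so $j=k$. Thus $\phi$ preserves the descending filtration by degree, and $\gr\phi$ is a graded Poisson automorphism of $R$ over $\C[\cc]$. By Theorem~\ref{T:overc} it is given by some $g\in C(e)$. Now $\log(g^{-1}\phi)$ is a Poisson derivation which raises degrees, and Lemma~\ref{L:inner} applies.
\end{proof}

\section{Global and local symmetries of nilpotent Slodowy varieties}\label{S:exc}

From now on $e$ is non-regular and $A=\C[\Nc_e]$.

\subsection{Universal partners}\label{ss:partners}

\begin{Lemma}\label{L:partner}
There is a graded Poisson isomorphism $\Nc_e\cong\Nc_{e_u}$.
\end{Lemma}

\begin{proof}
For the rows of type {\sf C} in Table~\ref{t:partners} this is \cite[Theorem~1.1]{AT}. In the subregular rows the two varieties are the same weighted homogeneous Kleinian surface \cite[\S8.3]{Slo}. Two symplectic forms on its smooth locus differ by a unit, hence by a scalar, and the $\C^\times$-action absorbs the scalar.

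The last row is treated analytically in \cite{LNS}, and here is a graded argument. In both Lie algebras the reductive centraliser is $\SL_2$. The coordinates on either slice consist of a copy of $\lsl_2$ in degree $2$, a copy $\langle v_1,v_2\rangle$ of $\C^2$ in degree $5$, and invariant coordinates. The latter have degree $4$ for ${\sf G}_2$, and degrees $4$ and $8$ for $\lsp_6$. Each of them occurs linearly in a basic Casimir of the same degree. For ${\sf G}_2$ this holds because $\kappa(e,f)\ne0$. For $\lsp_6$ it follows by restriction to the Kostant slice of $\lsp_4$. So both varieties are hypersurfaces in $\lsl_2\oplus\C^2$, each defined by an invariant $p$ of degree $12$.

We identify the degree $2$ component with $\lsl_2$ so that it acts by Poisson brackets, as in (S4). The invariants of a binary quadratic form $q$ and a vector $v$ are generated by the discriminant $\delta$ and by $q(v)$, of degrees $4$ and $12$. Hence $p$ is a linear combination of $q(v)$ and $\delta^3$. Normality forces both coefficients to be non-zero, so after rescaling $v$ we may take $p=q(v)+\delta^3$. The only bracket still undetermined is $\{v_1,v_2\}$. It is an invariant of degree $8$, say $c\delta^2$. In the equation $\{v_1,p\}=0$ the coefficient of $c$ is $\delta^2\,\partial p/\partial v_2$, which is non-zero on the hypersurface. So $c$ is the same in both cases.
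\end{proof}

We fix such an isomorphism, and write $\cc_u$ for the adjoint quotient of $\g_u$. The pair $(\g_u,e_u)$ is not in Table~\ref{t:exc}, so $\C[\Ss_{e_u}]$ and $U(\g_u,e_u)$ are the universal deformation and quantization of $A$. Let
\[j\colon\cc\to\cc_u,\qquad\psi\colon Z(\g_u)\to Z(\g)\]
be the classifying maps of $\Ss_e$ and $U(\g,e)$. Then $\gr\psi=j^*$.

\begin{proof}[Proof of Theorem~\ref{T:aut}]
The first equality is Theorem~\ref{T:autS}. Twisting $\iota$ by an element of $\PAut(\Nc_{e_u})$ gives another universal deformation, so this element extends to a graded Poisson automorphism of $\Ss_{e_u}$. By Theorem~\ref{T:autS} the map $\CA(e_u)\to\PAut(\Nc_{e_u})$ is therefore onto. An element of its kernel acts trivially on $\cc_u$, by the uniqueness of classifying maps, and so it is trivial by Lemma~\ref{L:faithful}.

It remains to check Table~\ref{t:partners}. The groups $C(e)$ and $C(e_u)$ are listed in \cite[\S6.1]{CM} and \cite[\S13.1]{Ca}. Row by row, $C(e_u)$ is $\C^\times$, $1$, $\C^\times$, $\PGL_2$, $1$, $1$, $\SL_2$. It is connected and has the same dimension as $C(e)$. The quotient $\CA(e_u)/C(e_u)$ is the stabiliser in $\Out(\g_u)$ of the orbit of $e_u$. So the inclusion $C(e)\subseteq\PAut(\Nc_e)=\CA(e_u)$ gives
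\begin{equation}\label{e:components}
C(e)^\circ=C(e_u),\qquad C(e)/C(e)^\circ\hookrightarrow\Out(\g_u)
\end{equation}
for every row. The stabiliser is all of $\Out(\g_u)$ except in the fourth row. There $e_u$ is very even, and its weighted Dynkin diagram shows that the stabiliser is trivial for $n\ge5$ and has order two for $n=3$. Comparing numbers of components now gives the last column. For $n=3$ in the fourth row the product is direct, because $\PGL_2$ has trivial centre and no outer automorphisms.
\end{proof}

\subsection{The neighbourhood of a subregular point}\label{ss:local}
By (S1) there is a point $x\in\Nc_e$ which is subregular in $\g$. Its symplectic leaf has codimension two in $\Nc_e$, so it is also subregular as a point of $\Nc_{e_u}$. Choose an $\lsl_2$-triple through $x$ in $\g$ and put $\Sigma=\Nc_x$, a Kleinian surface. We write $T^1$ for the space of first order deformations of a commutative algebra, with no Poisson structure imposed.

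Slodowy's theorem \cite[\S\S2.6, 8.4, 8.7]{Slo} provides a finite subgroup $F\subseteq C(x)$, isomorphic to the component group, such that $\Ss_x\to\cc$ is the semiuniversal deformation of the pair $(\Sigma,F)$. In particular its Kodaira--Spencer map is an isomorphism
\begin{equation}\label{e:slodowy}
T_0\cc\xrightarrow{\ \sim\ }T^1(\Sigma)^F.
\end{equation}

A subscript $\hbar$ will denote a Rees algebra. For a symplectic vector space $V$ let $\Weyl(V)$ be the completed Weyl algebra, with relations $[v,w]=\hbar^2\omega(v,w)$. Completed tensor products are taken over $\C[[\hbar]]$. The next lemma appears in \cite[\S3.2]{Lo1} for a fixed central character. We need it over the whole centre.

\begin{Lemma}\label{L:decomp}
There is a symplectic vector space $V$ and a $Z_\hbar(\g)$-linear isomorphism
\[U_\hbar(\g,e)^{\wedge x}\cong U_\hbar(\g,x)^{\wedge x}\hot\Weyl(V).\]
\end{Lemma}

\begin{proof}
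By \cite[\S\S2.2--2.3]{Lo1} there is a $\C^\times$-equivariant and $Z_\hbar(\g)$-linear isomorphism
\begin{equation}\label{e:losev}
U_\hbar(\g)^{\wedge e}\cong U_\hbar(\g,e)^{\wedge e}\hot\Weyl(V').
\end{equation}
Expand the image of a homogeneous element of $U_\hbar(\g)$ in ordered monomials in a homogeneous basis of $V'$. The coefficients are homogeneous, so they lie in $U_\hbar(\g,e)$. We obtain a homomorphism $U_\hbar(\g)\to U_\hbar(\g,e)^{\wedge x}\hot\Weyl(V')$. Modulo $\hbar$ it comes from an equivariant Poisson map to $\g$, defined on the formal neighbourhood of $\Ss_e\times0$ in $\Ss_e\times V'^*$. Along $\Ss_e\times0$ the Jacobian of this map is homogeneous and non-zero at $e$, so it is a non-zero constant. If $y$ is the image of $(x,0)$, it follows that
\[U_\hbar(\g)^{\wedge y}\cong U_\hbar(\g,e)^{\wedge x}\hot\Weyl(V').\]
The element $y$ is nilpotent by $Z_\hbar(\g)$-linearity. Comparing the ranks of the Poisson structures shows that it is subregular, so it is conjugate to $x$.

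By \cite[\S2.1]{Lo1} we may write $U_\hbar(\g,e)^{\wedge x}=\mathcal U\hot\Weyl(V)$, with $V$ a maximal symplectic subspace of the cotangent space. Apply \eqref{e:losev} also at $y$. Then both $\mathcal U$ and $U_\hbar(\g,x)^{\wedge x}$ appear in $U_\hbar(\g)^{\wedge y}$ as the centraliser of a Weyl algebra lifting a maximal symplectic subspace of $T^*_y\g$. These two subspaces are complementary to the radical. So one is moved to the other by $\exp(\hbar^{-2}\ad\sum z_iv_i)$, for suitable $z_i$ in the radical and $v_i$ in the first subspace. The series converges because the derivation is nilpotent on the cotangent space. Two lifts of the same subspace differ by an automorphism $\exp(\hbar^{-2}\ad a)$, again by \cite[\S2.1]{Lo1}. All these automorphisms fix the centre, and the lemma follows.
\end{proof}

Fix an isomorphism as in the lemma, and let $F$ act through the first factor. This is a $Z_\hbar(\g)$-linear action on $U_\hbar(\g,e)^{\wedge x}$. It reduces to a Poisson action on
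\begin{equation}\label{e:product}
A^{\wedge x}=\C[\Sigma]^{\wedge x}[[v_1,\dots,v_{2s}]],
\end{equation}
where the $v_i$ form a basis of $V$. A deformation or quantization of $A$ is {\it locally symmetric} if every element of $F$ lifts to the corresponding family, in the sense of Section~\ref{ss:families}. Theorem~\ref{T:local} will show that this does not depend on the choices made; see also Remark~\ref{R:intrinsic}.

Let $\tau\colon T_0\cc_u\to T^1(A^{\wedge x})$ be the Kodaira--Spencer map of $\Ss_{e_u}\to\cc_u$ at $x$.

\begin{Proposition}\label{P:KS}
The map $j\colon\cc\to\cc_u$ is a closed embedding. A vector $\xi\in T_0\cc_u$ is tangent to $j(\cc)$ if and only if $\tau(\xi)$ is fixed by $F$.
\end{Proposition}

\begin{proof}
Let $p(X_1,X_2,X_3)=0$ be the equation of $\Sigma$. By \eqref{e:product},
\[T^1(A^{\wedge x})=\C[[X,v]]/(p,\partial p/\partial X_1,\partial p/\partial X_2,\partial p/\partial X_3)=T^1(\Sigma)[[v]],\]
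where the class of $q$ corresponds to the deformation $p+\epsilon q=0$. The composite $\tau\circ d_0j$ is the Kodaira--Spencer map of $\Ss_e\to\cc$ at $x$. By Lemma~\ref{L:decomp} and \eqref{e:slodowy}, it is an isomorphism onto $T^1(\Sigma)^F$. So $d_0j$ is injective, and $j$ is a closed embedding by the graded Nakayama lemma. The same argument for $(\g_u,e_u)$ shows that $\tau$ is injective.

It is now enough to see that $\tau$ takes values in the subspace $T^1(\Sigma)$ of constant series. Suppose that $p+\epsilon q=0$ underlies a Poisson deformation. The derivation $\partial/\partial v_i$ of $A^{\wedge x}$ is Hamiltonian, so it lifts to this deformation. Thus some derivation $\partial/\partial v_i+\epsilon\eta$ of $\C[[X,v]][\epsilon]$ preserves the ideal $(p+\epsilon q)$. This means that $\partial q/\partial v_i+\eta(p)\in(p)$. Hence the class of $q$ is killed by every $\partial/\partial v_i$.
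\end{proof}

It follows that $\psi$ is a strictly filtered surjection. Put $d=\rk\g_u$. We may choose homogeneous generators such that
\begin{equation}\label{e:coords}
Z_\hbar(\g_u)=\C[\hbar,t_1,\dots,t_d],\qquad U_\hbar(\g,e)=U_\hbar(\g_u,e_u)/(t_{r+1},\dots,t_d).
\end{equation}
Indeed, let $t_1,\dots,t_r$ lift free generators of $Z_\hbar(\g)$ over $\C[\hbar]$. Complete them to a system of generators, and subtract suitable polynomials in $\hbar,t_1,\dots,t_r$ from the new ones.

\section{Universal properties of the slice and the finite $W$-algebra}\label{S:main}

\subsection{Equivariant deformations and quantizations}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If (1) holds then every $\gamma\in\Gamma$ lifts to a graded Poisson automorphism of $\Ss_e$ over $\cc$. The same follows from (2) by passing to associated graded algebras. In either case Theorem~\ref{T:overc} gives $\Gamma\subseteq C(e)$. So we may assume this inclusion. By (S3), the classes of $\C[\Ss_e]$ and $U(\g,e)$ are then fixed by $\Gamma$.

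By Theorem~\ref{T:aut} and (S3), the actions of $\PAut(\Nc_e)=\CA(e_u)$ on the universal bases $\C[\cc_u]$ and $Z(\g_u)$ are the natural ones. They factor through $\Out(\g_u)$, and the Harish-Chandra isomorphism intertwines them. Let $\bar\Gamma$ be the image of $\Gamma$ in $\Out(\g_u)$. This finite group acts linearly in suitable homogeneous coordinates on $\cc_u$. So $\C[\cc_u]_\Gamma$ and $Z(\g_u)_\Gamma$ are polynomial algebras in $\dim\cc_u^{\bar\Gamma}$ variables. By Section~\ref{ss:functors} they represent $\PD_A^\Gamma$ and $\Qnt_A^\Gamma$. By Proposition~\ref{P:KS} the classifying maps
\[\C[\cc_u]_\Gamma\to\C[\cc],\qquad Z(\g_u)_\Gamma\to Z(\g)\]
are surjective, the second strictly so. Hence each of (1) and (2) is equivalent to
\begin{equation}\label{e:dim}
\dim\cc_u^{\bar\Gamma}=r.
\end{equation}

Outside Table~\ref{t:exc} we have $\cc_u=\cc$ and $\bar\Gamma=1$, so \eqref{e:dim} holds. Suppose that $(\g,e)$ is in the table. By \eqref{e:components}, $\bar\Gamma$ is the image of $\Gamma$ in $C(e)/C(e)^\circ$. If it is trivial then \eqref{e:dim} fails, because $d>r$.

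In types {\sf B}, {\sf C} and {\sf F} the only other possibility is $|\bar\Gamma|=2$. The outer involutions of ${\sf A}_{2n-1}$ and ${\sf E}_6$ negate exactly the basic invariants of odd degree. An outer involution of ${\sf D}_{n+1}$ negates exactly one suitably chosen basic invariant, a Pfaffian. The fixed loci have dimensions $n$, $4$ and $n$ respectively, so \eqref{e:dim} holds.

In type ${\sf G}_2$ a non-trivial $\bar\Gamma$ occurs only for subregular $e$. Basic invariants of ${\sf D}_4$ can be chosen so that $S_3$ fixes those of degrees $2$ and $6$ and acts irreducibly on the span of the two of degree $4$. So $\cc_u^{\bar\Gamma}$ has dimension $3$ if $|\bar\Gamma|=2$, and dimension $2$ if $|\bar\Gamma|$ is $3$ or $6$. In every row, therefore, \eqref{e:dim} holds exactly when $\ell$ divides $|\bar\Gamma|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
In Table~\ref{t:partners} the group $C(e)$ is connected in cases (i) and (ii), and in the other rows its number of components is divisible by $\ell$. So no $\Gamma$ works in cases (i) and (ii), and $\Gamma=C(e)$ works in all other cases.

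Suppose we are in case (i) or (ii). A lift to the $W$-algebra reduces modulo $\hbar$ to a lift to the slice. By Proposition~\ref{P:formal}, an automorphism of $A^{\wedge e}$ which lifts to the slice equals $g\circ\exp\{a,-\}$, with $g\in C(e)$ and $a\in\prod_{k\ge3}A_k$. The second factor lifts to any family $\R$, by choosing a lift of $a$ in $\prod_{k\ge3}\R_k$. By \eqref{e:components} we have $g\in C(e_u)$. So $g$ acts on $U_\hbar(\g_u,e_u)$ fixing the centre, and it lifts to every family by base change.
\end{proof}

\subsection{Locally symmetric deformations and quantizations}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We treat the two parts together. By Theorem~\ref{T:LNS}, each family has the form
\[\R_\beta=U_\hbar(\g_u,e_u)\otimes_{Z_\hbar(\g_u)}B,\]
where $B$ is its base and $\beta\colon\C[\hbar,t_1,\dots,t_d]\to B$ is a graded homomorphism. Here $\beta(\hbar)=0$ for a Poisson deformation, $\beta(\hbar)=\hbar$ for a Rees algebra, and $\beta$ is uniquely determined. By \eqref{e:coords} it suffices to prove that $\R_\beta$ is locally symmetric if and only if $\beta(t_i)=0$ for all $i>r$. If these elements vanish then $\R_\beta$ is a base change of $U_\hbar(\g,e)$, and the action of $F$ on $U_\hbar(\g,e)^{\wedge x}$ supplies the lifts.

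Conversely, suppose that $\R_\beta$ is locally symmetric and that $\beta(t_i)\ne0$ for some $i>r$. Choose such an $i$ with $m=\deg t_i$ minimal. Let $\bar B$ be the quotient of $B$ by $B_{>m}$ and by a hyperplane of $B_m$ not containing $\beta(t_i)$. Write $\bar B_m=\C\epsilon$, so that $\epsilon\bar B_+=0$. In $\bar B$ we have $\beta(t_k)=c_k\epsilon$ for all $k>r$, with scalars $c_k$ which are not all zero. The vector
\[\xi=\sum_{k>r}c_k\,\partial/\partial t_k\in T_0\cc_u\]
is not tangent to $j(\cc)$. We shall show that $\tau(\xi)$ is fixed by $F$, contradicting Proposition~\ref{P:KS}.

Let $\beta_0$ agree with $\beta$ on $\hbar,t_1,\dots,t_r$ and vanish on $t_{r+1},\dots,t_d$. Put
\[\D=\R_\beta^{\wedge x}\otimes_B\bar B,\qquad\D_0=\R_{\beta_0}^{\wedge x}\otimes_B\bar B.\]
By Lemma~\ref{L:decomp} for $\g_u$, the completion $U_\hbar(\g_u,e_u)^{\wedge x}$ is isomorphic to $A^{\wedge x}[[\hbar,t]]$ as a $\C[[\hbar,t]]$-module. Its product and bracket are then power series in $\hbar$ and $t$, whose coefficients are bilinear operations on $A^{\wedge x}$. Substituting $\beta$ and $\beta_0$, we identify both $\D$ and $\D_0$ with the module $A^{\wedge x}\otimes\bar B$. Their products and brackets agree modulo $\epsilon$, and the products satisfy
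\[\mu=\mu_0+\epsilon\,\theta.\]
Here $\theta$ is the derivative of the universal product at the origin in the direction $\xi$. In other words, $ab+\epsilon\theta(a,b)$ is the product of a commutative first order deformation of $A^{\wedge x}$ with class $\tau(\xi)$.

Let $\gamma\in F$. It has a lift $\gamma_1$ to $\D$ by hypothesis, and a lift $\gamma_0$ to $\D_0$ by the first part of the proof. We claim that $\gamma_0$ can be chosen to agree with $\gamma_1$ modulo $\epsilon$. Suppose that they agree modulo $\bar B_{\ge k}$, where $1\le k<m$. Modulo $\bar B_{>k}$ we then have
\[\gamma_0^{-1}\gamma_1=1+\sum_l b_lD_l,\]
where the $b_l$ form a basis of $\bar B_k$ and the $D_l$ are Poisson derivations of $A^{\wedge x}$. By \eqref{e:product}, $A^{\wedge x}$ is the completion at the vertex of the conical symplectic singularity $\Sigma\times V^*$, with $V$ in degree one. So Lemma~\ref{L:inner} gives $D_l=\{a_l,-\}$. The derivation $\{\sum_lb_la_l,-\}$ of $\D_0$ is nilpotent. Replacing $\gamma_0$ by $\gamma_0\circ\exp\{\sum_lb_la_l,-\}$ increases $k$, and the claim follows by induction.

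We can now write $\gamma_1=\gamma_0+\epsilon\delta$ for a linear endomorphism $\delta$ of $A^{\wedge x}$. Since $\gamma_1$ preserves $\mu$ and $\gamma_0$ preserves $\mu_0$, we get
\[\gamma\theta(a,b)+\delta(ab)=\theta(\gamma a,\gamma b)+\delta(a)\gamma(b)+\gamma(a)\delta(b)\]
for all $a,b\in A^{\wedge x}$. This says that $\gamma+\epsilon\delta$ is an automorphism of the first order deformation defined by $\theta$. Hence $\gamma$ fixes $\tau(\xi)$, as required.
\end{proof}

\begin{Remark}\label{R:intrinsic}
Suppose that $\g$ is not simply laced and not of type ${\sf C}_3$. Then local symmetry can be stated without reference to $F$: it means that {\it every} Poisson automorphism of $A^{\wedge x}$ lifts.

By Theorem~\ref{T:local} it is enough to check that all of them lift to $U_\hbar(\g,e)$. Write $\Sigma=\C^2/H$ and $A^{\wedge x}=\C[[\C^2\oplus V^*]]^H$. By purity, the power series ring is the maximal finite extension of $A^{\wedge x}$ which is unramified in codimension one. So a Poisson automorphism is induced by a formal symplectomorphism normalising $H$. This is the product of its linear part, which lies in $N_{\SL_2}(H)\times\Sp(V)$, and of $\exp\{a,-\}$ for an invariant $a$ of order at least three. In the decomposition of Lemma~\ref{L:decomp} the exponential lifts by lifting $a$, and $\Sp(V)$ acts on $\Weyl(V)$. Finally $N_{\SL_2}(H)$ acts through $\PAut(\Sigma)$. By Table~\ref{t:partners} this group is $C(x)$, which acts on $U_\hbar(\g,x)$ fixing the centre.
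\end{Remark}

\end{document}
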